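\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[top=30mm, left=23mm, right=23mm, bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}
\title{\Large\textbf{TUR\'AN DENSITIES FOR DAISIES BY PIGEONHOLE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $r$-daisy is the hypergraph obtained from $K_4$ by adding the same $r-2$ new vertices to all six edges. Ellis, Ivan and Leader used linear algebra to show that its Tur\'an density is at least $\prod_{k\geq1}(1-2^{-k})\approx0.29$, however large $r$ is. We give a proof that uses only the pigeonhole principle and addition modulo 2. The point is that no algebraic structure is needed to exclude daisies: given any set of more than $2^{r-1}$ binary words, the family of $r$-sets of coordinates that tell the words apart is daisy-free.

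The same argument recovers their theorem on sets of vertices of the hypercube that meet every $d$-dimensional subcube. By a separate short argument, we show that such a set can have density $O(d^22^{-d})$.

({\em MSC class:} 05D05.)
\end{abstract}

\section{Introduction}
Let $[n]=\{1,\ldots,n\}$, and let $X^{(r)}$ denote the family of $r$-subsets of a set $X$. Disjoint sets $S$ and $T$, of sizes $r-2$ and $4$, determine an {\em $r$-daisy}
$$\D_r=\{S\cup X:\ X\in T^{(2)}\},$$
whose {\em stem} is $S$. Given an $r$-uniform hypergraph $\mathcal H$, let $\ex(n,\mathcal H)$ be the greatest size of an $\mathcal H$-free subfamily of $[n]^{(r)}$, and let $\pi(\mathcal H)=\lim_{n\to\infty}\ex(n,\mathcal H)/\binom nr$ be its {\em Tur\'an density}. Passing to the densest link of a vertex shows that $\pi(\D_{r+1})\leq\pi(\D_r)$, so these densities converge. The following was put forward by Bollob\'as, Leader and Malvenuto, and independently by Bukh (see \cite{blm}).

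\begin{conjecture}\label{conj}
The limit of the densities $\pi(\D_r)$ is zero.
\end{conjecture}

Ellis, Ivan and Leader \cite{eil} refuted Conjecture \ref{conj}. Our main purpose is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
If $n\geq r\geq2$ then $\ex(n,\D_r)\geq\binom nr\prod_{k=1}^r(1-2^{-k})$. In particular,
$$\lim_{r\to\infty}\pi(\D_r)\geq\prod_{k=1}^\infty(1-2^{-k})\approx0.29.$$
\end{theorem}

The proof in \cite{eil} takes the hypergraph of bases of $\mathbb F_2^r$, blows it up, and estimates the loss. The shortest version known to us avoids the blow-up by giving each vertex a random label in $\mathbb F_2^r$ and keeping the $r$-sets whose labels form a basis. Random labels are used by Alon \cite{alon}, by Grebennikov and Marciano \cite{gm}, by Peji\'c \cite{pejic}, and by Feng \cite{feng}, who raises the constant to about $0.38$ using determinants over $\mathbb F_5$. In every proof that we know, the reason why there is no daisy is algebraic. One works in the quotient by the span of the stem \cite{eil,pejic}, or uses the fact that binary matroids have no $U_{2,4}$-minor \cite{pww}, or applies the Grassmann--Pl\"ucker identity \cite{feng}.

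We replace this step by the observation that two out of any three bits are equal. The resulting statement, Lemma \ref{lem:three}, applies to an arbitrary set of binary words and assumes nothing but its size. All that is left is to choose the words, which we do greedily. Linear independence, span, dimension and quotient spaces play no part, and there is no blow-up or error term.

The random-labelling proof is already very short, so our saving over it lies in the concepts needed rather than in the number of lines. Nor do we claim a new hypergraph: the greedy choice, which is the usual way to build a linear code, leads again to a family of binary bases. The count is essentially the one behind a lower bound of Das and M\'esz\'aros \cite{dm} on numbers of shattered sets (see also \cite{asz}). The idea of counting agreements between pairs of words is Plotkin's \cite{plotkin}, and Alon applied Plotkin's bound to the linear construction for larger daisies (see the closing note of \cite{eil}). What we have not seen before is that the smallest case of this count excludes $\D_r$ on its own, with no linearity.
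\vspace{0.3cm}

The proof adapts to the larger daisies $\D_r(s,t)=\{S\cup X:\ X\in T^{(s)}\}$, in which the disjoint sets $S$ and $T$ have sizes $r-s$ and $t$.

\begin{theorem}\label{thm:general}
Let $q$ be a prime power, let $n\geq r\geq s\geq2$, and let $t>(q+1)(s-1)$. Then
$$\ex(n,\D_r(s,t))\geq\binom nr\prod_{k=s-1}^r(1-q^{-k}).$$
\end{theorem}

The case $s=2$ goes back to \cite{eil}. The general case is due to Peji\'c \cite{pejic}, who proves it by means of quotient spaces, with the slightly smaller constant $1-\sum_{k\geq s-1}q^{-k}$. Taking $s=2$ and a prime $q\leq t-2$ with $q\sim t$ gives $\pi(\D_r(2,t))\geq1-1/t-o(1/t)$, while taking $q=2$ gives $\pi(\D_r(s,3s-2))\geq1-2^{2-s}$. These imply Theorems 5 and 6 of \cite{eil}.
\vspace{0.3cm}

Next we consider the hypercube, regarded as the power-set of $[n]$. A {\em $d$-subcube} is a family $\{S\cup X:\ X\subset T\}$ with $S\cap T=\emptyset$ and $|T|=d$. Let $g(n,d)$ be the least size of a family that meets every $d$-subcube, and put $\gamma_d=\lim_{n\to\infty}g(n,d)/2^n$. Using one layer in every $d+1$ shows that $\gamma_d\leq1/(d+1)$. Equality had been conjectured, until Ellis, Ivan and Leader proved the following, with $O(2^{-d/8})$ in place of the first bound.

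\begin{theorem}\label{thm:cube}
We have $\gamma_d\leq4\cdot2^{-d/3}$ for every $d\geq1$, and $\gamma_d<1/(d+1)$ for every $d\geq8$.
\end{theorem}

Since $\gamma_d\leq1/2$, it follows that $\gamma_d^3\leq\gamma_d/4\leq2^{-d/3}$, so that $\gamma_d\leq c^d$ for all $d$, with $c=2^{-1/9}$.

Alon's use of the Plotkin bound gives $\gamma_d\leq2^{-d/2+o(d)}$, while Alon, Krech and Szab\'o \cite{aks} showed that $\gamma_d=\Omega(2^{-d}\log d)$. The true exponential rate is asked for in \cite{eil,small}. Our last result determines it. Its proof does use linear algebra, and is independent of the rest of the paper.

\begin{theorem}\label{thm:rate}
For every $d\geq1$ we have $\gamma_d\leq46d^22^{-d}$. Hence $\gamma_d=(1/2+o(1))^d$.
\end{theorem}

The proof combines random labels with a union bound over a collection of patterns whose size does not depend on $n$. Peji\'c \cite{pejic} uses a union bound of this kind for products of hypergraphs. Another version of \cite{pejic}, whose title mentions hypercubes, was not available to us in full, so we make no claim of priority for Theorem \ref{thm:rate}.

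\section{Separating sets form no daisy}
This section contains the proofs of Theorems \ref{thm:main} and \ref{thm:general}. Fix $n\geq r\geq2$. A {\em word} is an element of $\{0,1\}^n$. We say that $A\subset[n]$ {\em separates} a set $C$ of words if no two distinct words of $C$ agree on $A$, and we write $\F(C)$ for the family of $r$-sets that separate $C$.

\begin{lemma}\label{lem:three}
If $C$ is any set of more than $2^{r-1}$ words, then $\F(C)$ is $\D_r$-free.
\end{lemma}

\begin{proof}
Consider the daisy determined by $S$ and $T$. A word has only $2^{r-2}$ possible restrictions to $S$, so some three words of $C$ agree on $S$. At each point of $T$, two of these three agree. There are four points and three pairs, so one pair agrees at two points $a,b\in T$. Thus $S\cup\{a,b\}\notin\F(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start with the set $C$ consisting of the zero word alone, for which $\F(C)=[n]^{(r)}$. We shall double $C$ a total of $r$ times, keeping it closed under addition modulo 2 and keeping $\F(C)$ non-empty.

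Suppose that $|C|=2^j$, where $j<r$. Call a word {\em new on} $A\in\F(C)$ if it agrees on $A$ with no word of $C$. For each such $A$, a proportion $1-2^{j-r}$ of all words are new on $A$. So some word $x$, necessarily outside $C$, is new on at least this proportion of the sets $A\in\F(C)$. Each of these sets separates $C\cup(x+C)$: it separates each half, and if $x+y$ agreed with $z$ on $A$, where $y,z\in C$, then $x$ would agree on $A$ with $y+z\in C$. Replace $C$ by $C\cup(x+C)$, which is twice as large and is closed under addition.

At the end we have $|C|=2^r$ and $|\F(C)|\geq\binom nr\prod_{j=0}^{r-1}(1-2^{j-r})$. By Lemma \ref{lem:three}, $\F(C)$ is $\D_r$-free.
\end{proof}

For larger daisies we repeat the two steps over a larger alphabet.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Words now lie in $\mathbb F_q^n$. Let $C$ be any set of $q^{r-s+2}$ words, and consider the copy of $\D_r(s,t)$ determined by $S$ and $T$. Some $q^2$ words of $C$ agree on $S$. Each point of $T$ divides them into $q$ classes, so by convexity at least $q\binom q2=\frac1{q+1}\binom{q^2}2$ pairs of them agree at that point. Hence one pair agrees on at least $t/(q+1)>s-1$ points of $T$, and some edge of the daisy fails to separate $C$. So $\F(C)$ is $\D_r(s,t)$-free.

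We build $C$ as before, in $r-s+2$ steps, now replacing $C$ by $\{\lambda x+y:\ \lambda\in\mathbb F_q,\ y\in C\}$. This keeps $C$ closed under sums and scalar multiples. When $|C|=q^j$, we may choose $x$ to be new on at least a proportion $1-q^{j-r}$ of the sets $A\in\F(C)$. If $\lambda x+y$ and $\mu x+z$ agree on such a set $A$, where $y,z\in C$, then $\lambda=\mu$, since otherwise $x$ would agree on $A$ with $(z-y)/(\lambda-\mu)\in C$. It follows that $y=z$. So the enlarged set has size $q^{j+1}$ and is separated by $A$. Multiplying the proportions for $0\leq j\leq r-s+1$ gives the result.
\end{proof}

\section{Proofs of Theorems \ref{thm:cube} and \ref{thm:rate}}
To deduce Theorem \ref{thm:cube} we follow \cite{eil}, placing complements of daisy-free families in evenly spaced layers.

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Let $q,s,t$ be as in Theorem \ref{thm:general}, with $t\leq d$, and put $\epsilon=1-\prod_{k\geq s-1}(1-q^{-k})$. For $s\leq r\leq n$, that theorem gives a family $\mathcal G_r\subset[n]^{(r)}$ of size at most $\epsilon\binom nr$ meeting every copy of $\D_r(s,t)$. The $d$-subcube determined by $S$ and $T$ contains such a copy for $d-t+1$ consecutive values of $r$, because we may form the stem by adding between $0$ and $d-t$ points of $T$ to $S$. So the union of the $\mathcal G_r$ over any one residue class modulo $d-t+1$ meets every $d$-subcube. The smallest of these unions shows that
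$$\gamma_d\leq\frac{\epsilon}{d-t+1}.$$

The first bound is trivial for $d\leq3$. For $d\geq4$, take $q=2$, $s=\lceil d/3\rceil$ and $t=d$, to obtain $\gamma_d\leq\epsilon\leq2^{2-s}\leq4\cdot2^{-d/3}$. For the second bound take $q=3$, $s=2$ and $t=5$. Then
$$1-\epsilon\geq\frac23\cdot\frac89\Big(1-\sum_{k\geq3}3^{-k}\Big)=\frac{136}{243}>\frac59,$$
so that $\gamma_d<\frac4{9(d-4)}\leq\frac1{d+1}$ whenever $d\geq8$.
\end{proof}

For Theorem \ref{thm:rate} we make use of all $2^d$ vertices of a subcube. We colour the vertices so that any subcube avoiding a small bad set receives $2^d$ different colours, and then select colours at random.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Put $p=20d^22^{-d}$; we may assume that $p<1$. For $\ell=0,d,2d,\ldots$, let $\mathcal B_\ell=\{A\subset[n]:\ \ell\leq|A|<\ell+2d\}$. Every $d$-subcube lies inside one of these bands, and every vertex lies in at most two. It is therefore enough to find, for each $\ell$, a family of size at most $(p+3\cdot2^{-d})|\mathcal B_\ell|$ meeting every $d$-subcube inside $\mathcal B_\ell$.

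Let $V=\mathbb F_2^{\ell+3d}$, and fix a subspace $W$ of dimension $4d$ (if $\ell=0$, take $W=V$). Choose $v_1,\ldots,v_n\in V$ independently and uniformly at random, and write $V_A=\langle v_i:\ i\in A\rangle$. The {\em colour} of $A\in\mathcal B_\ell$ is the subspace $V_A\cap W$. Call $A$ {\em bad} if the vectors $(v_i)_{i\in A}$ are linearly dependent, or if $V_A+W\neq V$. The first event requires some non-empty subsum to vanish, so it has probability at most $2^{|A|}/|V|\leq2^{-d}$. The second requires one of the at most $2^{\ell-d}$ hyperplanes containing $W$ to contain $V_A$, so it has probability at most $2^{\ell-d-|A|}\leq2^{-d}$.

A {\em pattern} is a family of $2^d$ distinct subspaces of the form
$$\{K+\langle u_i:\ i\in X\rangle:\ X\subset[d]\},$$
where $K$ is a subspace of $W$ and $u_1,\ldots,u_d\in W$. As $K$ is spanned by a list of $4d$ vectors, there are at most $|W|^{5d}\leq2^{20d^2}$ patterns.

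We claim that if a $d$-subcube $\{S\cup X:\ X\subset T\}$ inside $\mathcal B_\ell$ has no bad vertex, then its colours form a pattern. Since $S$ is not bad, for each $i\in T$ there is $u_i\in W$ with $v_i-u_i\in V_S$. Write $U_X=\langle u_i:\ i\in X\rangle$ and $K=V_S\cap W$. Because $U_X\subset W$, the colour of $S\cup X$ is
$$(V_S+U_X)\cap W=K+U_X.$$
Since $S\cup T$ is not bad, the $u_i$ are linearly independent modulo $V_S$, and hence modulo $K$. So these $2^d$ colours are distinct, and the claim holds.

Now select each subspace of $W$ with probability $p$, independently of one another and of the $v_i$. The probability that some pattern has no selected member is at most
$$2^{20d^2}(1-p)^{2^d}\leq(2/e)^{20d^2}\leq2^{-d}.$$
If this happens, let $\mathcal G=\mathcal B_\ell$. Otherwise, let $\mathcal G$ consist of the sets in $\mathcal B_\ell$ that are bad or have a selected colour. In either case $\mathcal G$ meets every $d$-subcube inside $\mathcal B_\ell$. Each $A\in\mathcal B_\ell$ belongs to $\mathcal G$ with probability at most $p+3\cdot2^{-d}$, so some outcome has the required size.

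The final assertion follows because $\gamma_d\geq2^{-d}$, as one sees by partitioning the hypercube into $d$-subcubes.
\end{proof}

\section{Concluding remarks}
Lemma \ref{lem:three} covers families that the argument with binary bases does not. For example, take $r=3$, let the coordinates be the ten edges of $K_5$, and let $C$ consist of the incidence words of the five vertices. The edge-set of any tree on four of the vertices separates $C$, so every two coordinates lie in a common member of $\F(C)$. A labelling by $\mathbb F_2^3$ under which all these members were bases would need ten distinct non-zero labels, and there are only seven. We do not know whether, for large $r$, a non-linear choice of $2^{r-1}+1$ words can improve the constant in Theorem \ref{thm:main}, or even that of Feng.

For hypercubes, $2^d\gamma_d$ lies between constant multiples of $\log d$ and $d^2$. The factor $d^2$ in our proof is the logarithm of the number of patterns, and we do not know how much of it is needed.

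\end{document}
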